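# Component structure of the configuration model: the subcritical case and the second largest component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the distribution of the largest component of a random graph with given degrees everywhere below the critical window, with no condition on the tail of the degree distribution. Its distribution function is approximated uniformly by an explicit expression involving the random walk with steps $D_n^*-2$, where $D_n^*$ is the size-biased degree.

Van der Hofstad, Janson and Luczak conjectured that the largest component is concentrated in this phase. We show that this is false, even when all moments of the degrees converge, and we find the correct statement. In the barely subcritical regime the size always lies between $(\frac12-o(1))t_n$ and $t_n$, for an explicit $t_n$, and the constant $\frac12$ is best possible. We give a necessary and sufficient condition for concentration, and prove concentration for power-law degrees.

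We also find the asymptotic size of the second largest component in the barely supercritical regime, including power laws with infinite third moment.

## 1. Introduction

A random graph with given degrees has a phase transition when the mean forward degree $\nu$ passes through $1$, as shown by Molloy and Reed [10]. Hatami and Molloy [4] located the critical window at $|\nu-1|=O(n^{-1/3}(\mathbb E D_n^3)^{2/3})$, where $D_n$ is the degree of a random vertex. Van der Hofstad, Janson and Luczak [5] proved a law of large numbers for the largest component everywhere above this window. They conjectured that the largest component is also concentrated, within a factor $1+o_{\rm p}(1)$, below it.

Below the window, sharp results are known in two opposite situations. For bounded degrees, Riordan [13] showed that the largest component has size of order $\varepsilon^{-2}\log(\varepsilon^3n)$, where $\varepsilon=1-\nu$, with Gumbel fluctuations. It is then produced by a large deviation among many small vertices. For power-law degrees and $\varepsilon$ bounded away from $0$, Janson [6] showed that it has size about $\Delta/\varepsilon$, where $\Delta$ is the maximum degree; see also Pittel [12]. It is then the typical component of one hub. Components of hubs in barely subcritical heavy-tailed graphs are studied in [1].

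For more general degrees, Coulson and Perarnau [2] proved an upper bound under a fourth-moment condition and $\Delta\le n^{1/6}$. They left the exact size open, and conjectured that their bound is tight under suitable assumptions. They also observed that concentration fails for some particular subcritical sequences.

In this paper we solve the problem for all degree sequences below the window, subject only to a non-degeneracy condition. Theorem 2.1 gives the law of the largest component up to $o(1)$ in Kolmogorov distance. It contains both mechanisms above, and also a third: many hubs may be present while only a bounded number of pairs of them are joined. This makes the conjecture of [5] false (Theorem 2.4), but in the barely subcritical regime it can cost at most a factor $2$ (Theorem 2.2). For power laws the conjecture is true, and the size is the larger of Riordan's and Janson's expressions (Theorem 2.3).

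In the barely supercritical regime, the second largest component was shown in [5] to be negligible compared with the giant, and its size was found in [13] for bounded degrees. Theorem 2.5 gives its size for a class of unbounded degrees that includes power laws.

Like [2, 6, 13], we compare the exploration of a component with random walks, and like [6] we treat the largest degrees separately. The new difficulty is that the relevant events are rare, and one vertex may change their probability by a large factor. We need two-sided comparisons with relative error $o(1)$, and no local limit theorem is available. We obtain them from a coupling with a small reserve of spare vertices, together with Hölder's inequality.

## 2. Model, assumptions and main results

### 2.1. The configuration model

Let $\Delta=d_1\ge\dots\ge d_n\ge1$ be integers, depending on $n$, with even sum $\ell$. The multigraph $G_n^*$ is formed by giving vertex $i$ a set of $d_i$ half-edges and matching all half-edges uniformly at random. Conditioned on being simple, it is the uniform simple graph $G_n$ with these degrees. We write $L_j$ for the number of vertices in the $j$th largest component. **All our theorems hold for both $G_n^*$ and $G_n$.**

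Let $\nu:=\sum_i d_i(d_i-1)/\ell$. We use Janson's theorem [7]: if $\sum_i d_i^2=O(\ell)$, then $\mathbb P(G_n^*\text{ simple})$ is bounded away from $0$; if also $\Delta=o(\ell^{1/2})$, then
$$\mathbb P(G_n^*\text{ simple})=e^{-\nu/2-\nu^2/4}+o(1).\tag{2.1}$$

### 2.2. Basic assumptions and notation

Limits are as $n\to\infty$, and we suppress the index $n$. The letters $c,C$ denote positive constants that may change from line to line, and w.h.p. means with probability tending to $1$. We call $L_1$ *concentrated* if $L_1/a_n\to1$ in probability for some deterministic $a_n$.

Let $I$ be a vertex chosen with probability $\mu(i):=d_i/\ell$, and put
$$X:=d_I-2,\qquad \varepsilon:=-\mathbb EX=1-\nu,\qquad R:=\mathbb EX^2,\qquad \Lambda:=\ell\varepsilon^3/R^2.$$
Except in Theorem 2.5 and Section 6, we assume the following.

**(A1)** $\varepsilon>0$ and $\Lambda\to\infty$.

**(A2)** $\liminf \mathbb EX_+>0$.

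Here $\ell\asymp n$ and $R\asymp\mathbb ED_n^3$, so (A1) says exactly that we are below the window of [4, 5]. We do not require $\varepsilon\to0$. Condition (A2) only prevents almost all of the graph from having degrees $1$ and $2$. For $\varepsilon\to0$ it follows from the standing assumptions of [5].

### 2.3. The size-biased random walk

Let $I_1,I_2,\dots$ be independent copies of $I$, which we call *labels*. Put $S_k:=\sum_{j\le k}(d_{I_j}-2)$ and $T_h:=\min\{k:S_k=-h\}$. For $x\ge1$, define
$$\pi_i(x):=\mathbb P(1+T_{d_i}>x),\qquad \lambda(x):=\ell\sum_{k>x}\frac{\mathbb P(S_k=-2)}{k(k-1)}.$$
In the branching process approximation, $\pi_i(x)$ is the probability that the component of $i$ has more than $x$ vertices, and $\lambda(x)$ is the expected number of components with more than $x$ vertices.

Let $\varphi(s):=\mathbb Ee^{sX}$, let $\theta>0$ be its minimizer, and define
$$\delta:=-\log\varphi(\theta),\qquad K:=\ell\varepsilon\theta^2,\qquad A:=\log K,\qquad t:=A/\delta,\qquad b:=\Delta/\varepsilon.$$
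Lemma 3.1 shows that $A\asymp\log\Lambda$, that $b\le(1+o(1))t$, and that $\theta\to0$ whenever $\varepsilon\to0$ or $\Delta/\log n\to\infty$.

### 2.4. Main results

**Theorem 2.1.** *Assume (A1)–(A2), and let $F$ be any integer with $A^3\le F\le A^{O(1)}$. Then, uniformly in $x\ge1$,*
$$\mathbb P(L_1\le x)=e^{-\lambda(x)}\prod_{i=1}^F\bigl(1-\pi_i(x)\bigr)e^{\pi_i(x)}+o(1).\tag{2.2}$$

Thus the $F$ largest vertices have asymptotically independent components, and the number of other large components is asymptotically Poisson.

**Theorem 2.2.** *Assume (A1)–(A2).*

(i) *W.h.p. $ct\le L_1\le t$.*

(ii) *If $\theta\to0$, in particular if $\varepsilon\to0$, then*
$$L_1\ge\max\{b,\,t-b\}-o_{\rm p}(t)\ge \tfrac12t-o_{\rm p}(t).$$

(iii) *We have $L_1=(1+o_{\rm p}(1))t$ if*
$$\mathbb E\bigl[Xe^{\theta X};X>\eta\varepsilon t\bigr]=o(\varepsilon)\quad\text{for every }\eta>0,\tag{2.3}$$
*and in particular if $b=o(t)$.*

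(iv) *Let $\mathbb P(W\le x)=e^{-\lambda(x)}$ for $x\ge1$. There is a coupling with $L_1=\max\{b,W\}+o_{\rm p}(t)$. Hence, with $x_u:=\max\{b,\min\{x\ge1:\lambda(x)\le u\}\}$, the size $L_1$ is concentrated if and only if $x_u/x_1\to1$ for every fixed $u>0$.*

In the most common cases the answer is more explicit.

**Theorem 2.3.** *Assume (A1)–(A2) and $\varepsilon\to0$, and put*
$$\bar x:=\max\Bigl\{\frac{\Delta}{\varepsilon},\ \frac{2R}{\varepsilon^2}\log\Lambda\Bigr\}.$$
*Suppose that $d_F=o(\varepsilon\bar x/\log\Lambda)$ for $F=\lceil(\log\Lambda)^B\rceil$ and some fixed $B$. Then $L_1=(1+o_{\rm p}(1))\bar x$.*

The hypothesis holds if $\varepsilon\Delta=o(R)$, which gives the lower bound matching the explicit upper bound in [2]. It also holds if $d_i\le C\Delta i^{-1/\gamma}$ for some $\gamma>0$. So the conjecture of [5] is true for power laws in the whole barely subcritical regime. In general it is false.

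**Theorem 2.4.** *For every $a>0$ there are degree sequences satisfying (A1)–(A2), with $\varepsilon\sim1/\log n$ and $\Delta\sim\log^3n$, such that $D_n$ converges in distribution and in all moments, $t\sim2b$, and*
$$L_1/t\ \overset{\rm d}\longrightarrow\ Z,\qquad \mathbb P(Z=\tfrac12)=e^{-a},\quad \mathbb P(Z=1)=1-e^{-a}.$$

Finally, suppose that $\nu>1$. Let $\alpha>0$ solve $\varphi(-\alpha)=1$, so that $1-e^{-\alpha}$ is the survival probability in [5]. Let $\delta:=-\log\min_s\varphi(s)$, as before.

**Theorem 2.5.** *Suppose, as in [5], that $D_n$ converges in distribution to some $D$ with $\mathbb P(D\notin\{0,2\})>0$, that $\nu\to1$, and that $\nu-1\gg n^{-1/3}(\mathbb ED_n^3)^{2/3}$. Suppose also that $\delta\ge c\alpha(\nu-1)$. Then*
$$L_2=(1+o_{\rm p}(1))\,\delta^{-1}\log(\ell\alpha\delta).$$

**Example 2.6.** Write $\epsilon=\nu-1>0$. If $D_n^3$ is uniformly integrable, then $\alpha\sim2\epsilon/R$ and $\delta\sim\epsilon^2/(2R)$. Hence $L_2=(2R+o_{\rm p}(1))\epsilon^{-2}\log(\epsilon^3n)$.

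Suppose instead that $2<\gamma<3$, that $\mathbb P(D_n>k)\le Ck^{-\gamma}$ for all $k$, and that $\mathbb P(D_n>k)\ge ck^{-\gamma}$ for $k\le\epsilon^{-1/(\gamma-2)}$. Then $\alpha\asymp\epsilon^{1/(\gamma-2)}$ by [5, Section 3], and $\delta\asymp\alpha\epsilon$ by (6.1) below. Thus $L_2$ is concentrated, and has order
$$\epsilon^{-(\gamma-1)/(\gamma-2)}\log\bigl(n\epsilon^{\gamma/(\gamma-2)}\bigr).$$
At the same distance below criticality, and with $\Delta\asymp n^{1/\gamma}$, Theorem 2.3 gives $L_1$ of order $n^{1/\gamma}/\varepsilon$. So the symmetry between the two sides of the window, familiar from $G(n,p)$, breaks down for heavy tails.

### 2.5. Discussion

*The bound of Coulson and Perarnau.* The general upper bound in [2] is $(1+o(1))t$ in our notation. Theorem 2.2 removes their fourth-moment, maximum-degree and lattice conditions, and shows that the bound is tight under (2.3). The sequences in Theorem 2.4 satisfy those three conditions, so these alone do not make it tight.

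*What remains.* We do not treat the degenerate sequences excluded by (A2). Nor do we determine $L_2$ when $\delta=o(\alpha(\nu-1))$, which happens when the supercritical drift comes mainly from degrees much larger than $1/\alpha$.

## 3. The random walk

Let $p:=\mathbb P(X=-1)=\varepsilon+\mathbb EX_+$. By (A2), $R\ge p\ge c$. Also $\mathbb E|X|\le2$.

**Lemma 3.1.** *Suppose that $\varepsilon>0$ and (A2) holds. Then $\theta=O(\varepsilon/R)$, $c\varepsilon\theta\le\delta\le\varepsilon\theta$, $c\min\{\Lambda,\Lambda^{1/3}\}\le K\le C\Lambda$, and*
$$\log\varphi(s)\le-\varepsilon s+C\varepsilon s^2/\theta,\qquad0\le s\le\theta.\tag{3.1}$$
*If also $\Lambda\to\infty$, then $\theta\Delta\le A+C$.*

*Proof.* The equation $\varphi'(\theta)=0$ gives $pe^{-\theta}\ge e^\theta\mathbb EX_+$, so $\theta=O(1)$. Put $\psi(s):=\varphi'(s)+\varepsilon=\mathbb E[X(e^{sX}-1)]$. The integrand is non-negative, and $\psi(\theta)=\varepsilon$.

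For integers $x\ge-1$ and $0<s\le\theta$,
$$cx^2\le x(e^{sx}-1)/s\le Cx(e^{\theta x}-1)/\theta.$$
Hence $cRs\le\psi(s)\le C\varepsilon s/\theta$. The first inequality gives $\theta=O(\varepsilon/R)$ and $K\le C\Lambda$. Integrating the second gives (3.1), and taking $s$ a small multiple of $\theta$ gives $\delta\ge c\varepsilon\theta$. Jensen's inequality gives $\delta\le\varepsilon\theta$.

If $\theta\Delta\le1$, then $\psi(\theta)\le CR\theta$, so $K\ge c\Lambda$. Otherwise $K\ge\ell\varepsilon/\Delta^2\ge c\Lambda^{1/3}$, because $\Delta(\Delta-2)^2\le\ell R$. Finally, with $y=\theta(\Delta-2)$, the contribution of vertex $1$ to $\psi(\theta)$ shows that $y^2(e^y-1)\le K$. ∎

From now on $m:=\lceil4t\rceil$, and $\omega$ denotes any quantity that is $O(A^C/K)$ for some constant $C$. Lemma 3.1 gives
$$t\asymp\frac A{\varepsilon\theta},\qquad\frac{\ell}{\varepsilon t^2}\asymp\frac K{A^2},\qquad\frac R{\varepsilon^2}=O\Bigl(\frac tA\Bigr),\qquad b\le(1+o(1))t,\tag{3.2}$$
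$$\frac m\ell=\omega\theta,\qquad\frac{m\Delta}\ell=\omega,\qquad\frac{mR}\ell=\omega\varepsilon,\qquad\frac{\Delta^2}{\ell\varepsilon}=\omega,\qquad\frac{m^3R}{\ell^2}=\omega^2.\tag{3.3}$$

**Lemma 3.2.** *Consider any random walk with bounded integer steps $\ge-1$, of mean $-\varepsilon'<0$, second moment $R'$ and moment generating function $\varphi_0$. Let $h\ge1$.*

(i) *If the event $\mathcal E$ is invariant under permutations of the independent variables generating the first $k$ steps, then $\mathbb P(T_h=k,\mathcal E)=(h/k)\,\mathbb P(S_k=-h,\mathcal E)$.*

(ii) *We have $\mathbb ET_h=h/\varepsilon'$, $\operatorname{Var}T_h\le hR'/\varepsilon'^3$, and*
$$2\varepsilon'\,\mathbb E\sum_{k<T_h}(h+S_k)=h^2+hR'/\varepsilon'.$$

(iii) *The number of visits to $-h$ is geometric with mean $1/\varepsilon'$. If $s\ge0$ and $\varphi_0(s)\le1$, then*
$$\varepsilon'\sum_{k>y}\mathbb P(S_k=-h)=\mathbb P\Bigl(\max_{k>y}S_k\ge-h\Bigr)\le e^{sh}\varphi_0(s)^y.$$

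*Proof.* Part (i) is the cycle lemma; see [3] and [11, Section 6.1]. Part (ii) follows from Wald's identities and optional stopping for $(h+S_k)^2$.

By (i), $\sum_k\mathbb P(S_k=-1)=\mathbb ET_1=1/\varepsilon'$. The walk drifts to $-\infty$ and skips no level on the way down, so the strong Markov property gives the first assertion and the equality in (iii). The inequality is the maximal inequality for the supermartingale $e^{sS_k}$. ∎

The next lemma is a lower large deviation bound, uniform over all our step distributions. The loss $\Gamma$ arises because the number of large steps must be an integer.

**Lemma 3.3.** *Let $y\asymp t$. Then*
$$\mathbb P\Bigl(\max_{j>y}S_j\ge0\Bigr)\ge\exp\bigl(-\delta y-\Gamma-o(A)\bigr),$$
*with $\Gamma=\theta\Delta$. We may take $\Gamma=\delta b$ if $\theta\to0$ and $y\ge b$, and $\Gamma=0$ if (2.3) holds.*

*Proof.* Let $k=\lfloor y\rfloor+1$. Choose $D$ with $A^{1/2}\le\theta D=o(A)$. Under (2.3), choose it so that also $\mathbb E[Xe^{\theta X};X>D]=o(\varepsilon)$. Put
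$$\varphi_D(s):=\mathbb E[e^{sX};X\le D],\qquad\kappa:=\log\varphi_D,\qquad J:=-\kappa'(\theta).$$
Since $\mathbb E[Xe^{\theta X};X>D]\le2\psi(\theta)=2\varepsilon$, we have
$$\kappa(0)=o(\delta),\qquad\kappa(\theta)=-\delta+o(\delta),\qquad\kappa'(0)=-\varepsilon+o(\varepsilon).$$
Moreover $J=\mathbb E[Xe^{\theta X};X>D]/\varphi_D(\theta)$ lies in $[0,\varepsilon+o(\varepsilon)]$.

Suppose that $0\le s=O(\theta)$ and $\kappa'(s)\le\varepsilon$. Restrict the step law to $\{X\le D\}$ and tilt it by $e^{sX}$. The new law has mean $\kappa'(s)$. As $\varphi_D(s)\ge c$, its variance is at most
$$\frac{R+D(\varphi_D'(s)-\varphi_D'(0))}{\varphi_D(s)}=O(D\varepsilon).$$
Now $kD\varepsilon=o((\varepsilon t)^2)$. By Chebyshev's inequality and a change of measure, if $\eta=\eta_n\to0$ slowly enough, then
$$\mathbb P\bigl(S_k\ge k(\kappa'(s)-\eta\varepsilon),\ \text{all $k$ steps}\le D\bigr)\ge e^{-k(s\kappa'(s)-\kappa(s))-o(A)}.\tag{3.4}$$
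Passing to subsequences, we have two cases.

*Case 1: $J=o(\varepsilon)$.* This includes (2.3). Write
$$\varphi_D'(s)-\varphi_D'(0)=p(1-e^{-s})+\psi_+(s),\qquad \psi_+(s):=\mathbb E[X(e^{sX}-1);0<X\le D].$$
At $s=\theta$ the sum is $\varepsilon+o(\varepsilon)$, and (A2) gives $\psi_+(\theta)\ge c\theta\ge cp(1-e^{-\theta})$. Thus $\psi_+(\theta)\ge c\varepsilon$.

Since $\psi_+$ is convex and vanishes at $0$, there is a constant $C_1$ with $\varphi_D'(C_1\theta)\ge\varepsilon$. Since $\varphi_D(s)\le1+s\varphi_D'(s)$, it follows that $\kappa'(C_1\theta)\ge c\varepsilon$. Hence $\kappa'(s)=\eta\varepsilon$ for some $s\in[\theta,C_1\theta]$. By convexity $\kappa(s)\ge\kappa(\theta)-JC_1\theta$, so $s\kappa'(s)-\kappa(s)\le\delta+o(\delta)$. Now (3.4) gives the result with $\Gamma=0$.

*Case 2: $J\ge c\varepsilon$.* Cover $(D,\Delta]$ by $O(A)$ intervals of length $1/\theta$. One of them contributes at least $c\varepsilon/A$ to $\mathbb E[Xe^{\theta X}]$. So for some $w\in[D,\Delta]$,
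$$k\,\mathbb P(X>w)\ge ce^{-\theta w}/A.$$
Let $j:=\lceil(J+2\eta\varepsilon)k/w\rceil=O(A^{1/2})$, and write $v:=jw/k=J+z$. Then $2\eta\varepsilon\le z\le\Delta/k+2\eta\varepsilon$. Let $s\in[0,\theta]$ be minimal with $\kappa'(s)\ge-v+\eta\varepsilon$.

We have $S_{k+j}\ge0$ if exactly $j$ steps exceed $w$ and the other $k$ steps satisfy the event in (3.4). Since $\binom{k+j}j\ge(k/j)^j$ and $j\log(Aj)=o(A)$, this has probability at least $e^{-kH-o(A)}$, where
$$H:=\theta v+s\kappa'(s)-\kappa(s).$$
If $s>0$, then $\kappa'(s)=-v+\eta\varepsilon$, and
$$H=\delta+\int_s^\theta\bigl(\kappa'(r)-\kappa'(s)\bigr)\,dr+o(\delta),\tag{3.5}$$
where the integrand increases from $0$ to at most $z$. If $s=0$, then $H=\theta J+\theta z+o(\delta)$, and $\delta=-\int_0^\theta\kappa'+o(\delta)\ge\theta J-o(\delta)$. In both cases $kH\le\delta k+\theta\Delta+o(A)$.

Finally, let $\theta\to0$ and $y\ge b$. On $[0,\theta]$ we have $\kappa'=\varphi_D'+o(\varepsilon)$. The only non-convex term of $\varphi_D'$ is $-pe^{-s}$, which is linear up to $O(\theta^2)=o(\varepsilon)$. So $\kappa'$ is within $o(\varepsilon)$ of a convex function. Therefore the integral in (3.5) is at most $\theta z/2+o(\delta)$, and
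$$\delta\ge\tfrac12\theta(\varepsilon+J)-o(\delta).$$
For $s>0$, the excess in $kH$ is thus at most $\theta\Delta/2+o(A)\le\delta b+o(A)$. For $s=0$,
$$kH\le\theta Jk+\theta\varepsilon b+o(A)=\delta(k+b)-(\delta-\theta J)k+(\theta\varepsilon-\delta)b+o(A).$$
This is at most $\delta(k+b)+o(A)$, because $k\ge b$ and $\delta-\theta J+o(\delta)\ge\theta\varepsilon-\delta\ge0$. ∎

Fix $F$ as in Theorem 2.1. The number $n'$ of vertices of degree at least $2$ is at least $c\ell/\Delta^2\ge cK/A^2$ by (A2), so $n'\gg F$. Define
$$\Sigma(x):=\sum_{i\le F}\pi_i(x),\qquad\lambda^\circ(x):=\ell\sum_{k>x}\frac{\mathbb P(S_k=-2;\ I_1,\dots,I_k>F)}{k(k-1)}.$$

**Lemma 3.4.** *Let $\eta\in(0,1)$ be fixed.*

(i) $\lambda(t)\to0$.

(ii) *If $y\asymp t$ and $\delta y+\Gamma\le(1-\eta)A$, with $\Gamma$ as in Lemma 3.3, then $\lambda(y)\to\infty$.*

(iii) *$\mathbb P(1+T_\Delta>b-\eta t)\to1$ and $\Sigma(b+\eta t)\to0$.*

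(iv) *$\lambda(x)=\lambda^\circ(x)+\Sigma(x)+o(1)$, uniformly in $x$.*

*Proof.* Lemma 3.2(iii) with $s=\theta$, and (3.2), give $\lambda(t)=O(A^{-2})$. They also give, for $y\le m$,
$$\lambda(y)\ge\frac{\ell}{\varepsilon m^2}\Bigl(\mathbb P\bigl(\max_{k>y}S_k\ge0\bigr)-CK^{-4}\Bigr).\tag{3.6}$$
With Lemma 3.3 this proves (ii).

By Lemma 3.2(ii) and (3.2), $T_\Delta$ has mean $b$ and variance $o(t^2)$, which gives the first part of (iii). Next, with $j=\lfloor b+\eta t-1\rfloor$, we have $\pi_i(b+\eta t)\le e^{s\Delta}\varphi(s)^j$. Taking $s=c\eta\theta$ in (3.1), this is at most $K^{-c'}$ for some $c'>0$. The second part follows.

For (iv), let $U\subseteq[n']$ and let $Y_k$ count the $j\le k$ with $I_j\in U$. By Lemma 3.2(i),
$$\ell\sum_{k>x}\frac{\mathbb E[Y_k;S_k=-2]}{k(k-1)}=\sum_{i\in U}\sum_{k>x}\frac{d_i}{k-1}\mathbb P(S_{k-1}=-d_i)=\sum_{i\in U}\pi_i(x).\tag{3.7}$$
Similarly, by Lemma 3.2(iii),
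$$\ell\sum_{k\ge2}\frac{\mathbb E[Y_k(Y_k-1);S_k=-2]}{k(k-1)}=\sum_{i,j\in U}\frac{d_id_j}{\ell\varepsilon}.$$
For $U=[F]$ the last sum is $\omega$. Since $0\le Y_k-\mathbf 1\{Y_k\ge1\}\le Y_k(Y_k-1)$, (iv) follows. ∎

## 4. Further preliminaries

### 4.1. Two comparison walks

Merge all vertices of degree $1$ into one label $\infty$, with $d_\infty=1$. Every probability law on $[n']\cup\{\infty\}$ defines a walk with steps $d_{I_k}-2$. Put
$$g:=\lceil A^{3/2}\rceil,\qquad G:=\lceil A^2\rceil,\qquad M:=2Fm.$$
Define laws $\mu^\pm$ which vanish on $[F]$, satisfy
$$\mu^+(i):=\Bigl(1+\frac{5M}\ell\Bigr)\frac{d_i}\ell,\qquad\mu^-(i):=(1-c_i)\frac{d_i}\ell\qquad(F<i\le n'),$$
and put their remaining mass on $\infty$. Here $c_i:=1$ for $F<i\le F+G$, and $c_i:=6Md_i/\ell$ for $i>F+G$. These are probability laws for large $n$, by (3.3) and $p\ge c$. We call $F+1,\dots,F+G$ the *spare* vertices.

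We say that a walk *avoids* a set if none of its first $T_h$ labels lies in that set.

**Lemma 4.1.** *The steps under $\mu^\pm$ have mean $-(1+o(1))\varepsilon$ and second moment $O(R)$. Put $F^+=F$ and $F^-=F+G$. Uniformly in $1\le h\le\Delta$ and $y\ge ct$, with $u:=h/(\varepsilon t)$,*
$$\mathbb P_{\mu^\pm}(T_h>y)=\bigl(1+O(K^{-1/3})\bigr)\,\mathbb P\bigl(T_h>y,\ \text{the walk avoids }[F^\pm]\bigr)+O(uK^{-2}).$$
*Moreover, the probability that $T_h>m$ is $O(uK^{-2})$ under each of $\mu,\mu^+,\mu^-$.*

*Proof.* Let $\mu^0$ be obtained from $\mu$ by moving the mass of $[F^\pm]$ to $\infty$. By (3.3), its mean step is $-\varepsilon+\omega\varepsilon$. We have $\mu^\pm=(1+\zeta)\mu^0$ with $|\zeta(i)|\le CMd_i/\ell$ for every label $i$. Hence, by (3.3),
$$\sup|\zeta|=\omega,\qquad m\,\mathbb E_{\mu^0}\zeta^2=\omega^2,\qquad\mathbb E_{\mu^0}|\zeta X|=\omega\varepsilon.\tag{4.1}$$
This gives the first assertion.

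Next,
$$\mathbb E_{\mu^+}e^{\theta X}\le\varphi(\theta)+\frac{5M}\ell\bigl(\varphi(\theta)-e^{-\theta}\bigr)\le\varphi(\theta)+\omega\theta^2=e^{-(1-o(1))\delta}.$$
The same bound holds for $\mu$, $\mu^0$ and $\mu^-$. Since $e^{\theta h}\le CK$, Lemma 3.2(i),(iii) bound the probability of $T_h>m$ by $uK^{-3+o(1)}$ under all these laws.

It remains to treat $\mathcal E:=\{y<T_h\le m\}$. Let $q:=K^{1/2}$ and $z:=\mathbb E_{\mu^0}(1+\zeta)^q$. Since $\mathbb E_{\mu^0}\zeta=0$, (4.1) gives $1\le z^m\le2$. It also shows that the law $\mu':=(1+\zeta)^q\mu^0/z$ has mean step $-(1+o(1))\varepsilon$. So $\mathbb P_{\mu'}(\mathcal E)\le Cu$ by Markov's inequality. By Hölder's inequality,
$$\mathbb P_{\mu^\pm}(\mathcal E)=\mathbb E_{\mu^0}\Bigl[\prod_{k\le T_h}(1+\zeta(I_k));\mathcal E\Bigr]\le\mathbb P_{\mu^0}(\mathcal E)^{1-1/q}(Cu)^{1/q}.$$
Distinguishing whether or not $\mathbb P_{\mu^0}(\mathcal E)\ge uK^{-4}$, we obtain
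$$\mathbb P_{\mu^\pm}(\mathcal E)\le\bigl(1+O(A/q)\bigr)\mathbb P_{\mu^0}(\mathcal E)+2uK^{-4}.$$
The same argument applies with the two laws interchanged.

Finally, take a sequence of at most $m$ labels outside $[F^\pm]$. Its probabilities under $\mu^0$ and $\mu$ have ratio between $1$ and $(1+CF\Delta/\ell)^m=1+\omega$. ∎

### 4.2. Sparse sets

Call a vertex set $V$ *$(a,N)$-sparse* if
$$|V\cap(F,s]|\le a+6N\sum_{F<i\le s}d_i/\ell\qquad\text{for all }s\le n'.$$
When we take a union of sparse sets, the parameters add.

**Lemma 4.2.** *If $V$ is $(G-1,M)$-sparse, then for all $s\le n'$,*
$$\sum_{i\in(F,s]\setminus V}d_i/\ell\ge\mu^-([s]).$$

*Proof.* We have $|V\cap(F,s]|\le\sum_{F<i\le s}c_i$ for all $s$. This is trivial for $s\le F+G$, and for larger $s$ it holds because $6MG\Delta/\ell\le1$. Since the degrees are non-increasing, summation by parts gives $\sum_{i\in V\cap(F,s]}d_i\le\sum_{F<i\le s}c_id_i$. ∎

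For independent uniform variables $U_1,\dots,U_N$ on $[0,1]$, let $\mathcal B_N$ be the event that $\#\{k:U_k\le v\}>g+3Nv$ for some $v\in[0,1]$. On this event, the $j$th order statistic is below $j/(3N)$ for some $j>g$. Hence
$$\mathbb P(\mathcal B_N)\le\sum_{j>g}\binom Nj\Bigl(\frac j{3N}\Bigr)^j\le\sum_{j>g}(e/3)^j=O(K^{-4}).\tag{4.2}$$

## 5. The subcritical case

### 5.1. The exploration

We expose the components of $G_n^*$ one at a time. Given the union $V$ of those already exposed, the rest is a configuration model on $[n]\setminus V$. An exploration begins in one of two ways.

* A *hub start* at a vertex $i\le F$ makes its $h:=d_i$ half-edges active.
* A *uniform start* has $h:=2$. Its first step picks a uniformly random half-edge outside $V$, discovers its vertex, and makes all half-edges of that vertex active.

Every other step pairs an active half-edge with a uniformly random other unpaired half-edge. If the partner lies at a new vertex, that vertex is discovered and its remaining half-edges become active. The step *fails* if the partner is active, or lies at a new vertex in $[F]$. We stop at a failure, when nothing is active, or after $m$ steps.

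The label $I_k$ of step $k$ is the discovered vertex if that vertex lies in $(F,n']$, and is $\infty$ otherwise. Until a failure, the number of active half-edges after step $k\ge1$ is $h+\sum_{j\le k}(d_{I_j}-2)$.

At most $M$ edges will be exposed in all. So, given the past, $I_k$ equals an undiscovered $i\in(F,n']$ with probability $d_i/\ell'$, where $\ell-2M-1\le\ell'\le\ell$. Thus the conditional probability that $I_k\le s$ is at most $\mu^+([s])$, for every $s\le n'$. By Lemma 4.2, it is at least $\mu^-([s])$ as long as the set of all discovered vertices, including $V$, is $(G-1,M)$-sparse.

Give each exploration its own sequence of independent uniform variables $U_k$. Generate $I_k$, and also $I_k^\pm\sim\mu^\pm$, by applying the respective quantile functions to $U_k$. Let $S^\pm$ be the resulting walks, and $T^\pm$ their hitting times of $-h$. This coupling has three properties.

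**(C1)** Always $I_k^+\le I_k$. Also $I_k\le I_k^-$ as long as the discovered set is $(G-1,M)$-sparse. Recall that smaller labels have larger degrees.

**(C2)** Outside the event $\mathcal B_N$ for the variables used in $N$ steps, the vertices discovered in these steps form a $(g,N)$-sparse set. Indeed, $I_k\le s\le n'$ implies $U_k\le\mu^+([s])\le2\sum_{F<i\le s}d_i/\ell$.

**(C3)** A failure has probability $\omega$ after a hub start, and $O(t/(A\ell))$ after a uniform start with $V\supseteq[F]$.

To see (C3), note that by (C1) and Lemma 3.2(ii), an active partner is chosen with probability at most
$$\frac2\ell\,\mathbb E\sum_{k<T^+}(h+S_k^+)=O\Bigl(\frac{h^2}{\ell\varepsilon}+\frac{hR}{\ell\varepsilon^2}\Bigr).$$
A new vertex in $[F]$ is hit with probability at most $2mF\Delta/\ell$, and this cannot happen if $V\supseteq[F]$. Now use (3.2)–(3.3).

### 5.2. Proof of Theorem 2.1

For the next two lemmas, let $x$ be an integer with $ct\le x\le m$, where $c>0$ is arbitrary but fixed.

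**Lemma 5.1.** *Explore from the vertices $1,\dots,F$ in turn. W.h.p. their components are distinct trees with at most $m$ edges each, and their union $V_0$ is $(g,Fm)$-sparse. The probability that all of them have at most $x$ vertices is $\prod_{i\le F}(1-\pi_i(x))+o(1)$.*

*Proof.* Let $T_i^\pm$ be the hitting times belonging to the $i$th exploration. By (C3), (4.2) and Lemma 4.1, w.h.p. there is no failure, $\mathcal B_{Fm}$ does not occur, and every $T_i^+\le m$. By (C1)–(C2), the first assertion then holds, and the $i$th component has between $1+T_i^-$ and $1+T_i^+$ vertices.

The first $m$ labels of the $\mu$-walk meet $[F+G]$ with probability $\omega$. So Lemma 4.1 gives
$$\mathbb P(1+T_i^\pm>x)=\pi_i(x)+O(K^{-1/3}).$$
The pairs $(T_i^-,T_i^+)$ are independent, $T_i^-\le T_i^+$, and $FK^{-1/3}\to0$. The last assertion follows. ∎

Call a component *good* if it is a $(g,m)$-sparse tree with more than $x$ and at most $m$ vertices. Fix $r\ge0$. Call an exposed union of tree components $V\supseteq[F]$ *admissible* if it has at most $(F+r)m$ edges and is $((r+1)g,(F+r)m)$-sparse. The union of $V_0$ and at most $r$ good components is admissible.

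**Lemma 5.2.** *Suppose that $\Sigma(x)=O(1)$. Uniformly over admissible $V$, the conditional expected number of good components outside $V$ is $(1+o(1))\lambda^\circ(x)+o(1)$. The conditional expected number of other components outside $V$ with more than $x$ vertices is $o(1)$.*

*Proof.* Make a uniform start, and let $\mathcal C$ be the component found and $v$ its number of vertices. Let $\mathcal G$ be the event that there is no failure, $\mathcal B_m$ does not occur, and $T^+\le m$. On $\mathcal G$, the discovered set remains $(G-1,M)$-sparse. So $\mathcal C$ is a $(g,m)$-sparse tree, and $T^-\le v\le T^+$.

Let $Y$ be the number of visits of $S^+$ to $-2$. The event $\mathcal B_m$ is symmetric in $U_1,\dots,U_m$. By Lemma 3.2(i),(iii), the Cauchy–Schwarz inequality and (4.2),
$$\mathbb P(\mathcal B_m,\ x<T^+\le m)\le\frac2x\,\mathbb E[Y;\mathcal B_m]=O\Bigl(\frac{K^{-2}}{\varepsilon t}\Bigr).$$
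By (3.2), $K^{-2}/(\varepsilon t)=o(t/\ell)$. Together with (C3) and Lemma 4.1, this gives
$$\mathbb P\bigl(\mathcal G^c,\ \max\{v,T^+\}>x\bigr)=o(t/\ell).\tag{5.1}$$
Here we used that if $v>x$ and there is no failure, then $T^+>x$. A component with more than $x$ vertices has at least $2x$ half-edges, so (5.1) proves the second assertion.

A tree with $k$ vertices has $2(k-1)$ half-edges. So the expected number of good components is
$$(1+o(1))\,\ell\,\mathbb E[f(v);\mathcal C\text{ good}],\qquad f(k):=\frac{\mathbf 1\{k>x\}}{2(k-1)}.$$
Write $f=f_1-f_2$ with $f_1(k):=\mathbf 1\{k>x\}/(2x)$. Both $f_j$ are non-decreasing, vanish for $k\le x$, and are at most $1/(2x)$. On $\mathcal G$,
$$f_1(T^-)-f_2(T^+)\le f(v)\le f_1(T^+)-f_2(T^-).$$
By (5.1), the contribution of $\mathcal G^c$ to the expectation of each of these three terms is $o(1/\ell)$. By Lemma 3.2(i), $\lambda^\circ(x)=\ell\,\mathbb E[f(T_2);\text{the walk avoids }[F]]$. It therefore suffices to show that, for $j=1,2$,
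$$\ell\,\mathbb Ef_j(T^\pm)=\ell\,\mathbb E[f_j(T_2);\text{the walk avoids }[F]]+o(\lambda^\circ(x))+o(1).\tag{5.2}$$

The spare vertices are negligible. Indeed, by Lemma 3.2(i), (3.7) and $m=O(x)$,
$$\frac\ell x\,\mathbb P(x<T_2\le m,\ \text{the walk does not avoid the spare vertices})\le C\sum_{F<i\le F+G}\pi_i(x)\le C\frac GF\Sigma(x)=o(1),$$
since $\pi_i(x)$ is non-increasing in $i$. Put $Q(y):=\mathbb P(T_2>y,\text{ the walk avoids }[F])$. Lemma 4.1 now gives, uniformly in $y\ge x$,
$$\mathbb P(T^\pm>y)=Q(y)+O(K^{-1/3}Q(x))+o(t/\ell).$$
Each $f_j$ is a positive combination of indicators $\mathbf 1\{k>y\}$ with $y\ge x$, of total weight at most $1/(2x)$. Also $\ell Q(x)/x\le C\lambda^\circ(x)+o(1)$, because $\mathbb P(T_2>m)=o(t/\ell)$. This proves (5.2). ∎

*Proof of Theorem 2.1.* Denote the main term in (2.2) by $\Phi(x)$. Since $(1-\pi)e^\pi\le1$,
$$\Phi(x)\le\min\bigl\{e^{-\lambda(x)},\ e(1-\pi_1(x))\bigr\}.\tag{5.3}$$
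By Lemma 3.4(iv),
$$\Phi(x)=e^{-\lambda^\circ(x)}\prod_{i\le F}(1-\pi_i(x))+o(1).\tag{5.4}$$
It suffices to consider a sequence of integers $x=x_n$, and we may pass to subsequences.

First let $ct\le x\le m$, and consider $G_n^*$. If $\Sigma(x)\to\infty$, then both $\Phi(x)$ and $\mathbb P(L_1\le x)$ tend to $0$, by (5.4) and Lemma 5.1. So assume that $\Sigma(x)=O(1)$.

Condition on an outcome $V_0$ as in Lemma 5.1, and let $N$ be the number of good components outside $V_0$. We compute the factorial moment $\mathbb E(N)_r$ by summing over the good components one at a time. At each stage the exposed set is admissible, so Lemma 5.2 gives
$$\mathbb E[(N)_r\mid V_0]=\bigl((1+o(1))\lambda^\circ(x)+o(1)\bigr)^r\tag{5.5}$$
for every fixed $r$, uniformly in $V_0$. If $\lambda^\circ(x)$ has a finite limit, then $N$ is asymptotically Poisson. If $\lambda^\circ(x)\to\infty$, then $N>0$ w.h.p., by Chebyshev's inequality. In both cases
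$$\mathbb P(N=0\mid V_0)=e^{-\lambda^\circ(x)}+o(1).$$
W.h.p. no other component outside $V_0$ has more than $x$ vertices. Lemma 5.1 and (5.4) now give (2.2).

For $G_n$, we use the observation of [13] and [5] that a small exposed part hardly affects simplicity. An admissible $V$ consists of trees, and $\sum_{i\in V}d_i^2\le2M\Delta=o(\ell)$. By (2.1), the conditional probability of simplicity given $V$ is $e^{-\nu/2-\nu^2/4}+o(1)$, uniformly in $V$. So conditioning on simplicity changes the law of $V_0$ by $o(1)$ in total variation, and it leaves (5.5) valid. The same proof then applies.

It remains to treat the other ranges of $x$. By Lemma 3.4(i),(iv), $\Phi(x)\to1$ for $x\ge t$. Hence $L_1\le t$ w.h.p., and (2.2) holds for $x>m$.

For small $x$, choose a constant $C_0\ge1$ with $\theta\Delta\le C_0\delta b$. If $b\le t/(2C_0)$, then $\lambda(t/4)\to\infty$ by Lemma 3.4(ii). Otherwise $\pi_1(t/(4C_0))\to1$ by Lemma 3.4(iii). In both cases (5.3) shows that $\Phi(x)\to0$ uniformly for $x\le t/(4C_0)$. By the range already treated, $L_1>t/(4C_0)$ w.h.p., so (2.2) holds for these $x$ too. ∎

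### 5.3. Proofs of Theorems 2.2–2.4

*Proof of Theorem 2.2.* Part (i) was just shown. By (5.3) and Lemma 3.4(iii),
$$L_1\ge b-o_{\rm p}(t).\tag{5.6}$$
For (ii), put $y=t-b-\eta t$. If $y<b$, then (5.6) suffices. Otherwise Lemma 3.4(ii) with $\Gamma=\delta b$ gives $\lambda(y)\to\infty$, so $L_1>y$ w.h.p. Part (iii) follows in the same way, with $y=(1-\eta)t$ and $\Gamma=0$.

For (iv), Lemma 3.4(iii) gives $\Phi(x)=e^{-\lambda(x)}+o(1)$ uniformly for $x\ge b+\eta t$. With (5.6), this shows that the Lévy distance between the laws of $L_1/t$ and $\max\{b,W\}/t$ tends to $0$. Both sequences are tight, so the coupling exists. The criterion follows from (i), because $x_u$ is the $e^{-u}$-quantile of $\max\{b,W\}$. ∎

*Proof of Theorem 2.3.* We may increase $B$ so that $F\ge A^3$. Put $s:=\min\{\varepsilon/R,\ 2\Delta^{-1}\log\Lambda\}$. Then $\bar x=2\log\Lambda/(\varepsilon s)$, and the hypothesis says that $sd_F\to0$.

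Move the mass of $[F]$ to the label $\infty$. The new step has mean at most $-\varepsilon$, and its moment generating function at $s$ is at most
$$1-\varepsilon s+(1+o(1))Rs^2/2\le e^{-(1-o(1))\varepsilon s/2}.$$
Since $\ell/(\varepsilon\bar x^2)\le\Lambda$, Lemma 3.2(iii) gives $\lambda^\circ((1+\eta)\bar x)\le\Lambda^{-\eta+o(1)}$. By (5.4) and Lemma 3.4(iii), $L_1\le(1+\eta)\bar x+\eta t$ w.h.p. As $L_1\ge ct$ w.h.p., it follows that $t=O(\bar x)$. Hence $L_1\le(1+o_{\rm p}(1))\bar x$.

If $\bar x=b$, the lower bound is (5.6). Otherwise $s=\varepsilon/R$ and $\Delta\le2R\varepsilon^{-1}\log\Lambda$. The labels in $[F]$ then have total probability $o(\varepsilon^2/R)$. They contribute $o(\varepsilon)$ to $\mathbb EX$ and $o(R)$ to $\mathbb EX^2$.

Restrict to labels above $F$, and tilt by $e^{(1+\gamma)sX}$ for a small fixed $\gamma>0$. The tilted step has mean $(\gamma+o(1))\varepsilon$ and variance $O(R)$. As in (3.4), for $k=\lfloor(1-\eta)\bar x\rfloor+1$,
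$$\mathbb P(S_k\ge0)\ge\exp\Bigl(-(1+o(1))\frac{(1+\gamma)^2\varepsilon^2k}{2R}\Bigr)=\Lambda^{-(1+\gamma)^2(1-\eta)+o(1)}.$$
In (3.6) we have $\ell/(\varepsilon m^2)\ge c\Lambda/\log^2\Lambda$ and $K^{-4}=O(\Lambda^{-4/3})$. So $\lambda((1-\eta)\bar x)\to\infty$ when $\gamma$ is small enough. ∎

*Proof of Theorem 2.4.* Take $n$ even and $\Delta\sim\log^3n$ odd. Let
$$N:=\bigl\lfloor\Delta^{-1}(3an/\log n)^{1/2}\bigr\rfloor$$
vertices have degree $\Delta$, and call them hubs. Give the other vertices degrees $1$ and $3$, in numbers chosen so that $\varepsilon\sim1/\log n$.

Then $D_n$ converges, with all moments, to the law with masses $3/4$ at $1$ and $1/4$ at $3$. Also $R\to1$, (A1)–(A2) hold, and $N^2\Delta^2/(2\ell\varepsilon)\to a$. At $s=\log n/(4\Delta)$,
$$\psi(s)\le Cs+N\Delta^2e^{s\Delta}/\ell=o(\varepsilon).$$
Thus $\theta\ge s$, and so $t\asymp b\sim\log^4n$.

We compute $\lambda(ub)$ for fixed $u>1$, $u\ne2$. The terms with $k>m$ contribute $o(1)$. For $k\le m$, three or more hub steps occur with probability at most $(mN\Delta/\ell)^3=n^{-3/2+o(1)}$, which is negligible even after multiplication by $\ell$.

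Suppose that there are $j\le2$ hub steps. The other steps form a $\pm1$ walk $S'$ with mean step $-(1+o(1))\varepsilon$. By Hoeffding's inequality, if $|k/b-j|\ge\eta$ then $S_k=-2$ has conditional probability at most $e^{-c\eta^2\log^2n}$, which is again negligible. Hence $\lambda(ub)\to0$ for $u>2$. For $1<u<2$, only $j=2$ contributes, and Lemma 3.2(iii) gives
$$\lambda(ub)=(1+o(1))\frac\ell2\Bigl(\frac{N\Delta}\ell\Bigr)^2\sum_k\mathbb P(S'_k=2-2\Delta)+o(1)\longrightarrow a.$$
By Theorem 2.2(iv), $L_1/b$ converges in distribution to a variable equal to $1$ with probability $e^{-a}$ and to $2$ otherwise. Theorem 2.2(i),(ii) then force $t\sim2b$. ∎

## 6. The supercritical case

We prove Theorem 2.5 by applying Theorem 2.2(iii) to the graph that remains after the giant is removed, as was done in [13] for bounded degrees. Since $\mathbb P(G_n^*\text{ simple})$ is bounded below, it suffices to consider $G_n^*$.

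Explore all components in turn, each time starting from a uniformly random unexplored half-edge. We use the following results of [5], numbered as in the first arXiv version.

* $\mathbb P(X=-1)\ge c$ and $\alpha\to0$ (Remark 2.4 and Lemma 4.1).
* The largest component has $(1+o_{\rm p}(1))\ell\alpha$ vertices and edges, and the second largest has $o_{\rm p}(\ell\alpha)$ (Theorem 2.6).
* The components explored before the largest have $o_{\rm p}(\ell\alpha)$ vertices in total (proof of Theorem 5.3).
* $n\,\mathbb E[(\alpha D_n)\wedge(\alpha D_n)^3]\to\infty$ (Theorem 7.1).

### 6.1. The shape of $\varphi$

Let $-\beta$ be the minimizer of $\varphi$. The function $1-\varphi$ is concave and vanishes at $-\alpha$ and $0$. At the midpoint it equals $\frac12\mathbb E(1-e^{-\alpha X/2})^2$. Hence
$$\delta\asymp\mathbb E(1\wedge\alpha d_I)^2,\qquad\ell\alpha\delta\to\infty.\tag{6.1}$$
By convexity, $1-\varphi(-\beta)\le\beta(\nu-1)$. So $\delta/\alpha\to0$, and our extra assumption gives $\beta\ge c\alpha$.

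By (6.1), $\varphi''=O(\delta/\alpha^2)$ on $[-\alpha,-\beta/2]$. This and convexity give $-\varphi'(-\alpha)\asymp\delta/\alpha$. Since $X\ge-1$, we have $\varphi''(s')\ge e^{-\alpha}\varphi''(s)$ for $-\alpha\le s\le s'\le0$. As $\int_{-\alpha}^{-\beta}\varphi''=-\varphi'(-\alpha)$, it follows that $\varphi''\ge c\delta/\alpha^2$ on $[-\beta,0]$. Thus
$$-\varphi'(-\alpha)\asymp\delta/\alpha,\qquad\varphi'(-\beta/2)\ge c\delta/\alpha.\tag{6.2}$$

### 6.2. Proof of Theorem 2.5

Stop the exploration when a component with at least $\ell\alpha/2$ vertices has been completed. W.h.p. this is the largest component. Given the set $W$ of undiscovered vertices, the rest of the graph is a configuration model on $W$. Components are found in an order size-biased by their numbers of edges, so w.h.p. the second largest component lies in $W$.

Vertices are discovered in an order size-biased by degree. We may therefore take this to be the increasing order of independent exponential variables $\xi_i$ with rates $d_i$. Then $W=\{i:\xi_i>\tau\}$ for a random $\tau$. For fixed $u>0$,
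$$\#\{i:\xi_i\le u\alpha\}=(1+o_{\rm p}(1))u\ell\alpha.$$
The results quoted above thus give $\tau/\alpha\to1$ in probability. In particular, the sum of the degrees in $W$ and the number of leaves in $W$ are $\ell-o_{\rm p}(\ell)$ and $(p-o_{\rm p}(1))\ell$, respectively.

Put $r_0:=\alpha-\beta/2\le(1-c)\alpha$. For $0\le r\le r_0$, define
$$Y(r,s):=\frac1\ell\sum_{i:\,\xi_i>s}d_i(d_i-2)e^{r(d_i-2)},\qquad\text{so that}\quad\mathbb EY(r,s)=e^{-2s}\varphi'(r-s).$$
We claim that
$$\sup_{0\le r\le r_0}\bigl|Y(r,\tau)-\varphi'(r-\alpha)\bigr|=o_{\rm p}(\delta/\alpha).\tag{6.3}$$

Fix $r$, and let $s=(1\pm\eta)\alpha$ with $\eta$ so small that $s-r\ge c\alpha$. Let $B$ be a large constant. By (6.1), the vertices with $d_i>B/\alpha$ contribute at most
$$\mathbb E\bigl[d_Ie^{-c\alpha d_I};d_I>B/\alpha\bigr]\le CBe^{-cB}\,\delta/\alpha\tag{6.4}$$
to $\mathbb EY(r,s)$, and their terms are non-negative. The sum over the other vertices has variance at most
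$$\frac{C_B}{\ell^2}\sum_{d_i\le B/\alpha}\alpha d_i^5\le\frac{C_B'\,\delta}{\ell\alpha^3}=\frac{C_B'}{\ell\alpha\delta}\Bigl(\frac\delta\alpha\Bigr)^2.$$
So $Y(r,s)=\mathbb EY(r,s)+o_{\rm p}(\delta/\alpha)$. The same holds separately for the sum over the leaves and the sum over the other vertices.

Each of these two sums is monotone in $s$. The derivative of its mean with respect to $s$ is $O(\mathbb E[d_I^2e^{-c\alpha d_I}])=O(\delta/\alpha^2)$. Letting $\eta\to0$ proves (6.3) for a single $r$. Uniformity follows because $Y$ is monotone in $r$ and $\varphi''=O(\delta/\alpha^2)$ on $[-\alpha,-\beta/2]$.

Write a subscript $W$ for the quantities of Section 2 computed from the degrees in $W$. By (6.2) and (6.3), w.h.p. $\varepsilon_W\asymp\delta/\alpha$ and $\theta_W\le r_0$. Since $\varepsilon_W\to0$ and a positive fraction of $W$ consists of leaves, (A2) holds for $W$. Integrating (6.3) gives $\varphi_W(r)=\varphi(r-\alpha)+o_{\rm p}(\delta)$ on $[0,r_0]$. This interval contains $\alpha-\beta$, so
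$$\delta_W=(1+o_{\rm p}(1))\delta.$$
Lemma 3.1 now gives $\theta_W\asymp\alpha$ and $K_W\asymp\ell\alpha\delta$ w.h.p. Hence (A1) holds for $W$, and
$$t_W=(1+o_{\rm p}(1))\,\delta^{-1}\log(\ell\alpha\delta).$$
Finally, $\alpha\varepsilon_Wt_W\to\infty$ in probability. So (6.4), with $r=r_0$, and Markov's inequality give (2.3) for $W$.

All these conditions hold in probability. By the Skorohod coupling theorem, we may assume that they hold almost surely along subsequences. Theorem 2.2(iii), applied conditionally on $W$, gives $L_2=(1+o_{\rm p}(1))t_W$. ∎
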